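\documentclass[10pt,fleqn,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\place}{\mathord{?}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\Ext}{\mathsf{Ext}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\para}{\par\medskip\noindent
  \refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\title{Commutativity of cup products without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Su\'arez-\'Alvarez's theorem that the graded
endomorphism ring of the unit of a suspended monoidal category is
graded-commutative. Read in a suitable category of functors, the axioms say
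that certain objects are isomorphic, and only the existence of these
isomorphisms matters. The iterated suspension constraints, their sign rule
and the coherence of the unit all drop out of the argument.
\end{abstract}

\section*{Introduction}

A familiar consequence of the argument of B.~Eckmann and
P.~J.~Hilton~\cite{EH} is that any two endomorphisms of the unit object $e$ of
a monoidal category commute. In~\cite{SA}, M.~Su\'arez-\'Alvarez carried this
over to monoidal categories with a suspension $T$. He showed that the ring
$\bigoplus_p\Hom(e,T^pe)$ is graded-commutative, and so accounted at one stroke
for the commutativity of many cup products, among them those of group
cohomology and of Hochschild cohomology.

His proof iterates the constraints which relate $T$ to the tensor product, so
as to obtain isomorphisms $x\ot T^qy\to T^q(x\ot y)$ and
$T^px\ot y\to T^p(x\ot y)$ for all integers $p$ and~$q$. It needs to know that
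these are compatible with the unit and that they commute up to the sign
$(-1)^{pq}$. It then compares composition with a second product by means of two
large diagrams, using that the two unit constraints $e\ot e\to e$ agree. This
last fact is a lemma of G.~M.~Kelly~\cite{Kelly}, which rests on the pentagon
and triangle axioms.

The simplest earlier proof known to us is that of A.~B.~Buan, H.~Krause,
N.~Snashall and \O.~Solberg in~\cite{BKSS}, section~2. They extend each
$f:e\to T^pe$ to a natural transformation $\Id\to T^p$ in the graded centre of
the category, for which see~\cite{BF,KY}, and conclude by naturality. The
extension is given by a formula. To see that it lies in the centre they use the
same iterated constraints, the same sign rule and a diagram chase. To see that
its value at $e$ is $f$ takes a further computation, which depends again on the
coherence of the unit.

\medskip

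In this note we keep their strategy and its last step, but obtain the extension
without any of those verifications. Two observations make this possible. The
first is that the sign axiom just says that the functor $x\mapsto x\ot\place$
commutes with suspension up to isomorphism, once its target is chosen properly,
and a statement of this kind can be iterated with no bookkeeping. The second is
that we need only know that \emph{some} element of the centre takes the value
$f$ at $e$. This follows because $\place\ot e$ is a full functor, whatever
isomorphisms have been chosen along the way.

\medskip

Section~1 contains the definitions and the complete proof, which uses no
outside result. In section~2 we show that the sign axiom alone implies the
conclusion, and apply this to extension algebras.

\section{The setting and the theorem}

\para Categories and functors are additive throughout, and bifunctors are
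additive in each variable. A monoidal category $(\C,\ot,e,a,l,r)$ has a tensor
product $\ot:\C\times\C\to\C$, a unit object $e$, and natural isomorphisms
\[
  a_{x,y,z}:(x\ot y)\ot z\to x\ot(y\ot z),\qquad
  l_y:e\ot y\to y,\qquad
  r_x:x\ot e\to x,
\]
subject to the pentagon and triangle axioms. We shall use neither $a$ nor these
two axioms.

\para\label{p:def} Following~\cite{SA}, we call such a category
\emph{suspended} if it is equipped with an automorphism $T:\C\to\C$ and natural
isomorphisms
\[
  \lambda_{x,y}:x\ot Ty\to T(x\ot y),\qquad
  \rho_{x,y}:Tx\ot y\to T(x\ot y)
\]
such that, for all objects $x$ and $y$,
\begin{gather}
  Tl_y\circ\lambda_{e,y}=l_{Ty}, \label{eq:left}\\
  Tr_x\circ\rho_{x,e}=r_{Tx}, \label{eq:right}\\
  T\rho_{x,y}\circ\lambda_{Tx,y}=-T\lambda_{x,y}\circ\rho_{x,Ty}.
  \label{eq:sign}
\end{gather}

\para\label{p:E} Let $\E$ be the following category. Its objects are the pairs
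$(F,\varphi)$ with $F:\C\to\C$ a functor and $\varphi:FT\to TF$ a natural
transformation. Its morphisms $(F,\varphi)\to(G,\psi)$ are the natural
transformations $\alpha:F\to G$ such that
\[
  T\alpha\circ\varphi=\psi\circ\alpha T.
\]
A morphism with invertible components is an isomorphism. The formulas
\[
  \Sigma(F,\varphi)=(TF,-T\varphi),\qquad \Sigma\alpha=T\alpha
\]
define an automorphism $\Sigma$ of $\E$, whose inverse is given by the same
formulas with $T^{-1}$ in place of~$T$. These definitions, sign included, are
borrowed from the usual theory of triangle functors; see~\cite{Keller}.

\para\label{p:centre} Put $I=(\Id,1)$, so that $\Sigma^pI=(T^p,(-1)^p)$ for
$p\in\ZZ$. A morphism $\eta:I\to\Sigma^pI$ is then a natural transformation
$\Id\to T^p$ with $T\eta=(-1)^p\eta T$, that is, an element of degree $p$ of
the graded centre. As $T$ is invertible, this relation can be iterated in both
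directions, and gives
\begin{equation}\label{eq:centre}
  \eta_{T^qe}=(-1)^{pq}\,T^q\eta_e\qquad\text{for all $q\in\ZZ$.}
\end{equation}

\begin{Theorem}[\cite{SA}, Theorem 1.7]\label{thm}
Let $\C$ be a suspended monoidal category. For $f:e\to T^pe$ and $g:e\to T^qe$,
put $f\cdot g=T^qf\circ g$. This product makes
$\End^T_\C(e)=\bigoplus_{p\in\ZZ}\Hom_\C(e,T^pe)$ into a graded ring, and
\[
  g\cdot f=(-1)^{pq}\,f\cdot g.
\]
\end{Theorem}

\begin{proof}
The ring axioms hold, with unit $1_e$, because composition is associative and
biadditive and $T$ is an additive functor.

Define a functor $L:\C\to\E$ by $Lx=(x\ot\place,\lambda_{x,\place})$ on objects
and $Lh=h\ot\place$ on morphisms; $Lh$ is a morphism of $\E$ because $\lambda$
is natural. Equations \eqref{eq:left} and~\eqref{eq:sign} say exactly that
\[
  l:Le\to I \qquad\text{and}\qquad \rho_{x,\place}:LTx\to\Sigma Lx
\]
are isomorphisms in $\E$. Since $\Sigma$ is invertible, induction upwards and
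downwards from $p=0$ shows that $LT^pe\cong\Sigma^pI$ for every $p\in\ZZ$.

Now let $f:e\to T^pe$ and $g:e\to T^qe$, and choose any isomorphism
$\beta:LT^pe\to\Sigma^pI$. The functor $\place\ot e$ is isomorphic to the
identity, hence full, so there is an $h:e\to T^pe$ with
$h\ot 1_e=\beta_e^{-1}\circ f\circ l_e$. In other words, the morphism
\[
  \eta=\beta\circ Lh\circ l^{-1}:I\to\Sigma^pI
\]
has $\eta_e=f$. By the naturality of $\eta$ and~\eqref{eq:centre},
\[
  g\cdot f=T^pg\circ\eta_e=\eta_{T^qe}\circ g
  =(-1)^{pq}\,T^qf\circ g=(-1)^{pq}\,f\cdot g.\qedhere
\]
\end{proof}

\section{Applications}

\para\label{p:weak} The proof made no use of the associativity constraint or
of~\eqref{eq:right}, and~\eqref{eq:left} can be spared too. That is,
\emph{the conclusion of~\ref{thm} holds for any category $\C$ with an
automorphism $T$, a bifunctor $\ot$, an object $e$ and natural isomorphisms
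$l$,~$r$,~$\lambda$ and~$\rho$ which satisfy~\eqref{eq:sign}.}

Indeed, $u=Tl\circ\lambda_{e,\place}\circ(lT)^{-1}$ is a natural automorphism
of $T$, and $l$ is an isomorphism from $Le$ to $J=(\Id,u)$. With $J$ in place
of $I$, the argument produces a morphism
$\eta:J\to\Sigma^pJ=(T^p,(-1)^pT^pu)$ such that $\eta_e=f$. For each object $x$
we have
\[
  T\eta_x\circ u_x=(-1)^p\,T^pu_x\circ\eta_{Tx}=(-1)^p\,\eta_{Tx}\circ u_x,
\]
the second equality by the naturality of $\eta$. Cancelling $u_x$, we
recover~\eqref{eq:centre}, and the proof ends as before.

\para\label{p:ext} This shortens the list of things to be checked in examples.
Let $\A$ be an abelian category with a bifunctor $\ot$ which is exact in each
variable, and let $e$ be an object such that $e\ot\place$ and $\place\ot e$ are
isomorphic to the identity. Extend $\ot$ to bounded complexes by taking total
complexes, with differential $d\ot1+(-1)^i\,1\ot d$ on $x^i\ot y^j$. By
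exactness it preserves quasi-isomorphisms in each variable, so it descends to
$\D^b(\A)$, and so do the two unit isomorphisms.

Let $T$ be the translation, with $(Tx)^i=x^{i+1}$ and differential $-d$. On the
summand $x^i\ot y^j$, let $\rho_{x,y}$ be the identity and let $\lambda_{x,y}$
be $(-1)^i$. These are natural isomorphisms of complexes, and on that summand
$T\rho\circ\lambda$ is $(-1)^{i-1}$ while $T\lambda\circ\rho$ is $(-1)^i$.
Thus~\eqref{eq:sign} holds, and by~\ref{p:weak} the Yoneda algebra
\[
  \Ext^\bullet_\A(e,e)=\bigoplus_{p\in\ZZ}\Hom_{\D^b(\A)}(e,T^pe)
\]
is graded-commutative.

\para For instance, let $H$ be an algebra over a field $k$, with algebra maps
$\varepsilon:H\to k$ and $\Delta:H\to H\ot_kH$ such that
$(\varepsilon\ot1)\circ\Delta=1=(1\ot\varepsilon)\circ\Delta$. Then~\ref{p:ext}
applies to left $H$-modules, with $H$ acting on tensor products through
$\Delta$ and on $k$ through $\varepsilon$. Hence $\Ext^\bullet_H(k,k)$ is
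graded-commutative. Group algebras, Hopf algebras and quasi-bialgebras, which
are treated in~\cite{SA}, are all of this form, and no coassociativity of
$\Delta$, strict or weak, enters the argument.

\end{document}
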